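\documentclass[prl,aps,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\kB}{k_{\rm B}}

\begin{document}
\title{Anisotropic expansion of a thermal dipolar Bose gas at arbitrary collision rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We carry the theory of the expansion of a thermal dipolar Bose gas beyond single scattering. To first order in the trap anisotropy, we reduce the kinetic equation to a sequence of memory equations whose aspect ratio converges to the exact one uniformly in the collision rate $\kappa$, at any temperature above condensation. The lowest member is a single scalar equation with a computable error bound. For a nondegenerate gas, we show that the ideal-fluid aspect ratio is approached as $(\ln\kappa)^{5/2}/\kappa$ and obtain the coefficient. For traps of any shape, we derive the exact double-scattering correction and a dipolar Fock coefficient that conserves energy. The results bear on scattering-length measurements near Feshbach resonances, where atoms collide repeatedly after release.
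\end{abstract}

\maketitle

A thermal gas released from an anisotropic trap becomes spherical only if its atoms do not interact. Collisions move energy toward the tightly confined axis and invert the aspect ratio (AR) of the cloud~\cite{Shvarchuck,Fletcher}. Tang {\it et al.}~\cite{Tang} observed this effect in dysprosium and calculated the AR after time of flight (TOF) from the scattering length $a$ and the dipole length $a_d$. Their theory turns an expansion image into a measurement of both $a$ and the temperature. It is linear in the cross section, however, and so describes single scattering. Their gas had Knudsen parameters of order one, and the collision rate grows quickly near a Feshbach resonance.

Higher rates are usually treated by a scaling ansatz with one relaxation time for the whole cloud~\cite{Pedri}, which has been extended to dipolar fermions~\cite{Veljic}. This ansatz overestimates collisional effects in trapped gases~\cite{Lepers}. Dusling and Sch\"afer identified the density dependence of the relaxation time as the main uncertainty when it is applied to expansion~\cite{Dusling}. Particle simulations~\cite{Pantel} and anisotropic fluid dynamics~\cite{Bluhm} treat this dependence numerically. For dipolar gases the viscosity tensor is known~\cite{WangBohn22}, but its use in a finite cloud has relied on a semi-empirical hydrodynamic volume~\cite{WangBohn23}. We know of no theory of the AR with a controlled error throughout the crossover.

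In this Letter, we give such a theory for weakly anisotropic traps. We keep the collision operator exactly and truncate the streaming operator. The resulting approximations converge uniformly from the ballistic to the hydrodynamic regime, and the lowest one already fixes the exact leading behavior at both ends. For traps of arbitrary shape, we obtain the next order of the collisional expansion of Ref.~\cite{Tang} and correct its dipolar Fock term. All derivations are in the Supplemental Material below.

We consider $N$ bosons of mass $m$, released from equilibrium at temperature $T>T_c$. The trap frequencies are $\omega_i=\bar\omega e^{\delta_i}$, with $\sum_i\delta_i=0$. As in Ref.~\cite{Tang}, the gas obeys the Bose-enhanced kinetic equation with the energy-independent Born cross section~\cite{BohnJin}. We exclude the single value $a=-a_d/3$, at which atoms approaching along the field do not scatter.

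A quadrupolar deformation has components with angular momentum $M=0,1,2$ about the field. Let $\kappa_M\bar\omega$ be the trap-averaged initial relaxation rate of the corresponding shear stress. For a nondegenerate gas,
\be\label{kappa}
\kappa_M=\frac{16Nm\bar\omega^2}{5\pi\kB T}\times
\begin{cases}
a^2+\frac{8}{21}aa_d+\frac{4}{63}a_d^2, & M=0,\\[2pt]
a^2+\frac{4}{21}aa_d+\frac{4}{63}a_d^2, & M=1,\\[2pt]
a^2-\frac{8}{21}aa_d+\frac{8}{63}a_d^2, & M=2.
\end{cases}
\ee
Each component has its own response $R_M(\kappa_M)$. To first order in $\delta_i$ and in the mean field (MF), the rms sizes after a long TOF satisfy
\be\label{AR}
\ln\frac{\sigma_z}{\sigma_x}=
\begin{cases}
\frac32R_0\,\delta_z-\frac12R_2\,(\delta_x-\delta_y)+D, & \text{field along }\hat z,\\[2pt]
R_2\,(\delta_z-\delta_x), & \text{field along }\hat y,
\end{cases}
\ee
where $D$ is the MF term. We now drop the index $M$. The two-body term of Ref.~\cite{Tang} corresponds to $R=\pi\kappa/32$, and our task is to find $R$ for all $\kappa$.

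In the time variable $\tau=\arctan\bar\omega t$, the lowest approximation is $R^{[2]}=-q(\pi/2)$, where
\be\label{memory}
\ddot q(\tau)+2q(\tau)+2\int_0^\tau G\big[S(\tau)-S(\tau')\big]\,\dot q(\tau')\,d\tau'=0,
\qquad S(\tau)=\frac{\kappa}{4}(2\tau+\sin2\tau),
\ee
with $q(0)=1$ and $\dot q(0)=0$. The kernel $G$ is the stress autocorrelation function of the {\it uniform} gas, averaged over the cloud. It plays the role that the local frequency-dependent viscosity plays for trapped modes in the work of Bruun and Smith~\cite{Bruun}. If the stress of a nondegenerate gas relaxes locally as a single exponential, the kernel is
\be\label{G0}
G_0(S)=\frac{2}{\sqrt\pi}\int_0^\infty\!\sqrt\alpha\,\exp\!\big(-\alpha-2^{3/2}Se^{-\alpha}\big)\,d\alpha .
\ee
For contact scattering, using $G_0$ in place of $G$ changes $R^{[2]}$ by less than $0.019$ at any $\kappa$. The scaling ansatz corresponds to $G=e^{-S}$. The function $R^{[2]}(\kappa)$ increases strictly and always lies below the scaling prediction.

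Equation~\eqref{memory} is the member $n=2$ of a sequence of finite systems of memory equations, with responses $R^{[n]}$. Our main result is that, at any fixed fugacity below one and any fixed $a/a_d$,
\be\label{main}
|R-R^{[n]}|\le\epsilon_n\,\min\Big\{\kappa,\ \frac{\ln^{5/2}(2+\kappa)}{\kappa}\Big\}
\quad\text{for all }\kappa>0,\qquad \lim_{n\to\infty}\epsilon_n=0 .
\ee
For the lowest member we have
\be\label{error}
|R-R^{[2]}|\le\cB(\kappa),\qquad
\cB=\begin{cases}O(\kappa^2), & \kappa\to0,\\ O(\kappa^{-1}\ln^{3/2}\kappa), & \kappa\to\infty.\end{cases}
\ee
The bound $\cB$, given in Eq.~\eqref{Bdef}, can be computed without solving the inhomogeneous kinetic equation. As an estimate of its size, single-exponential local relaxation gives $\cB<0.07$ for all $\kappa$.

Both ends of the crossover can be evaluated for a nondegenerate gas. The exact response is
\begin{align}
R&=\frac{\pi}{32}\kappa-c_2\kappa^2+O(\kappa^3), &&\kappa\to0,\label{weak}\\
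R&=R_\infty-\frac{8\eta^*\sin(\pi/\sqrt2)}{45\sqrt\pi}\,\frac{\ln^{5/2}\kappa}{\kappa}
+O\Big(\frac{\ln^{3/2}\kappa}{\kappa}\Big), &&\kappa\to\infty.\label{strong}
\end{align}
Here $R_\infty=-\cos(\pi/\sqrt2)=0.606$ is the ideal-fluid value. The factor $\eta^*$ is the ratio of the true shear viscosity in channel $M$ to its first Chapman-Enskog approximation, and equals $1.016$ for contact scattering~\cite{Chapman}. Equation~\eqref{main} therefore controls the {\it relative} error of $R$ at small $\kappa$ and of $R_\infty-R$ at large $\kappa$.

The coefficient $c_2$ is a single integral for any $a/a_d$. For contact scattering $c_2=0.0217$. Dipolar scattering with $a/a_d=0.8$ raises it by less than 1\% for $M=0$. By comparison, Eq.~\eqref{memory} gives $0.0242$ and the scaling ansatz gives $0.0150$. The ansatz is 31\% too low because it ignores that an atom which has just collided is likely to be in the dense core.

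The logarithms in Eq.~\eqref{strong} have two origins. The viscosity of a dilute gas is independent of density, so the total viscous stress is proportional to the hydrodynamic volume. This volume grows as $\ln^{3/2}\kappa$, as in the damping of trapped modes~\cite{KPS}. One further logarithm accumulates between release and freeze-out at $\bar\omega t\sim\kappa^{1/3}$. The relative corrections to this law decay only as $1/\ln\kappa$, so the memory equations should be used at moderate rates.

The MF term also changes across the crossover. Let $\varepsilon_d=8\pi\hbar^2a_d\bar n/m\kB T$, where $\bar n$ is the mean density. For a nondegenerate gas we find
\be\label{Dlimits}
D\to\varepsilon_d/30\quad(\kappa\to0),\qquad D\to R_\infty\,\varepsilon_d/10\quad(\kappa\to\infty).
\ee
Without collisions, the Fock term cancels half of the Hartree term. Collisions erase the Fock term and reduce the Hartree term by only 9\%, so $D$ nearly doubles.

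We now turn to a nondegenerate gas in a trap of any shape. We set $m=\kB T=\bar\omega=1$ and write $\omega={\rm diag}(\omega_x,\omega_y,\omega_z)$. A collision turns the relative velocity $\mathbf g$ into $\mathbf g'=g\hat g'$, and its mean effect on $p_i^2$ is described by
\be\label{K}
K_i(\mathbf g)=\frac{g^3}{4}\int d^2\hat g'\,\frac{d\sigma}{d\Omega}\,(\hat g_i'^2-\hat g_i^2).
\ee
The exact double-scattering contribution to the final momentum variance is
\be\label{double}
\Delta\langle p_i^2\rangle_{2}=\frac{2N^2}{(12\pi^2)^3}\int_0^\infty\! dt\int_0^t\! dt'\int d^3k\,d^3g\,d^2\hat g'\;
g\frac{d\sigma}{d\Omega}\,K_i(\mathbf k)\,e^{-X_{t'}(\mathbf g)}\Big[e^{-Y(\mathbf g')}-e^{-Y(\mathbf g)}\Big],
\ee
where
\be\label{XY}
X_t(\mathbf g)=\tfrac14\big(g^2+t^2|\omega\mathbf g|^2\big),\qquad
Y(\mathbf g)=\tfrac13\big|\mathbf k-\tfrac12\mathbf g\big|^2+\tfrac13\big|\omega\big(t\mathbf k-\tfrac12t'\mathbf g\big)\big|^2 .
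\ee
Adding it to the single-scattering term leaves a collisional error of third order in the cross section. The dipolar Fock coefficient, in the normalization of Eq.~(1) of Ref.~\cite{Tang} and with the field along $\hat\epsilon$, is
\be\label{Fock}
F_d^{(i)}=\frac{1}{8\pi^{3/2}}\int d^2\hat k\,
\Big[\frac{\omega_i^2\hat k_i^2}{|\omega\hat k|^2}-\frac{3\hat k_i^2-1}{2}\Big]\Big[(\hat k\cdot\hat\epsilon)^2-\frac13\Big].
\ee
The second term in the first bracket is the exchange distortion of the trapped momentum distribution~\cite{Baillie}, whose role in expansion is known for fermions~\cite{Nishimura,Veljic}. Equation~\eqref{Fock} satisfies $\sum_iF_d^{(i)}=0$, as energy conservation requires. The expression printed in the preprint of Ref.~\cite{Tang} does not. In a spherical trap that expression vanishes, whereas Eq.~\eqref{Fock} gives minus one half of the dipolar Hartree coefficient.

Multiple scattering is appreciable in existing experiments. For the $^{162}$Dy gas of Ref.~\cite{Tang} at 200~nK, with $a=154a_0$ and $a_d=194a_0$, Eq.~\eqref{kappa} gives $\kappa_0\approx0.7$. The second term of Eq.~\eqref{weak} is then 16\% of the first. Under the conditions of their Feshbach scan, $a=300a_0$ gives $\kappa_0\approx2.2$, and the fraction is about one half. These figures are only indicative, since their traps were not weakly anisotropic and their gas was close to degeneracy.

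In conclusion, we have obtained the AR of an expanding thermal dipolar Bose gas at every collision rate, with controlled error, to first order in the trap anisotropy. For strongly anisotropic traps our control extends through double scattering, and does not include the cross terms between collisions and the MF. The Supplemental Material gives a nonlinear form of Eq.~\eqref{memory} for such traps. Bounding its error at large $\kappa$ remains open.

\section{Supplemental Material}

\subsection{Theory for weakly anisotropic traps}

{\it Comoving frame:} We use units $m=\kB T=\bar\omega=1$ and at first omit the MF. The kinetic equation is $\partial_tf+\mathbf p\cdot\nabla_{\mathbf r}f=I[f]$, with
\be\label{I}
I[f]=\int\frac{d^3p_1}{(2\pi\hbar)^3}\,d^2\hat g'\,g\frac{d\sigma}{d\Omega}
\big[f'f_1'(1+f)(1+f_1)-ff_1(1+f')(1+f_1')\big].
\ee
The angular fraction in the Born cross section of Refs.~\cite{BohnJin,Tang} is the squared projection of $\hat\epsilon$ on the scattering plane. In terms of the normal $\hat\nu$ to that plane,
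\be\label{cross}
\frac{d\sigma}{d\Omega}=2\Big[a+\frac{a_d}{3}-a_d(\hat\nu\cdot\hat\epsilon)^2\Big]^2 .
\ee

Let $b=\sqrt{1+t^2}$, $\mathbf x=\mathbf r/b$, $\mathbf u=b\mathbf p-t\mathbf r/b$, and $\tau=\arctan t$. The factor $g\,d^3p_1$ scales as $b^{-4}$, and $dt=b^2d\tau$. Hence
\be
(\partial_\tau+\cT)f=\cos^2\!\tau\;I[f],\qquad \cT=\mathbf u\cdot\nabla_{\mathbf x}-\mathbf x\cdot\nabla_{\mathbf u}.
\ee
The distribution $f_e=[Z^{-1}e^{(x^2+u^2)/2}-1]^{-1}$, with fugacity $Z<1$, is stationary. This is the familiar exact solution for a spherical trap~\cite{GueryOdelin}. Writing $f=f_e-f_e(1+f_e)h$ and linearizing gives
\be\label{lin}
\big(\partial_\tau+\cT+\kappa\cos^2\!\tau\,\cL\big)h=0,\qquad h(0)=\sum_i\delta_ix_i^2 .
\ee
We use the scalar product $\langle\cdot,\cdot\rangle$ with the normalized weight $f_e(1+f_e)$. Then $\cT$ is antisymmetric, and the linearized collision operator $\kappa\cL$ is symmetric and nonnegative. The evolution therefore never increases the norm.

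For a traceless symmetric matrix $E$ in channel $M$, define
\be
\phi=\mathbf x\cdot E\mathbf x,\qquad\chi=\sqrt2\,\mathbf x\cdot E\mathbf u,\qquad\psi=\mathbf u\cdot E\mathbf u .
\ee
These functions are orthogonal and have equal norms, because the weight depends only on $x^2+u^2$. We scale $E$ so that the norms are one, and define $\kappa$ by $\langle\psi,\cL\psi\rangle=1$. We have
\be\label{algebra}
\cT\phi=-\cT\psi=\sqrt2\chi,\qquad\cT\chi=\sqrt2(\psi-\phi),\qquad\cL\phi=\cL\chi=0 .
\ee
Rotations about $\hat\epsilon$ and reflections in planes containing it commute with Eq.~\eqref{lin}, so the channels do not mix. The response is defined by $R=-\langle\phi,h(\pi/2)\rangle$ for $h(0)=\phi$. Decomposing ${\rm diag}(\delta_i)$ into channels gives the $R$ terms of Eq.~\eqref{AR}.

{\it Truncated streaming:} Let $P_n$ be the orthogonal projector on polynomials in $(\mathbf x,\mathbf u)$ of degree at most $n$. It commutes with $\cT$, which generates rotations of phase space. For $n\ge2$, we define $h^{[n]}$ and $R^{[n]}$ by replacing $\cT$ with $\cT P_n$ in Eq.~\eqref{lin}. This evolution does not increase the norm either. In integral form,
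\be
h^{[n]}(\tau)=\phi-\int_0^\tau e^{-[S(\tau)-S(\tau')]\cL}\,\cT P_nh^{[n]}(\tau')\,d\tau' .
\ee
Applying $P_n$ gives a finite system of memory equations for $P_nh^{[n]}$. Since $\cL$ is local in $\mathbf x$, the kernels involve only the relaxation of a uniform gas.

For $n=2$, put $w=-\dot q$ and
\be\label{h2}
h^{[2]}=q\phi-\frac{w}{\sqrt2}\chi+\Pi,\qquad
\Pi(\tau)=\int_0^\tau w(\tau')\,e^{-[S(\tau)-S(\tau')]\cL}\psi\,d\tau' .
\ee
The function $\Pi$ is even in $\mathbf u$ and, at each $\mathbf x$, orthogonal to the collision invariants. With the axial symmetry this gives $P_2\Pi=\Sigma\psi$, where
\be
\Sigma(\tau)=\int_0^\tau G[S(\tau)-S(\tau')]\,w(\tau')\,d\tau',\qquad G(S)=\langle\psi,e^{-S\cL}\psi\rangle .
\ee
By Eq.~\eqref{algebra}, the function~\eqref{h2} solves the truncated equation exactly when $\ddot q+2q=2\Sigma$. This is Eq.~\eqref{memory}.

We also need the adjoint solution $\bar h^{[2]}$, which runs backward from $\phi$ at $\tau=\pi/2$. After the reflection $\mathbf u\to-\mathbf u$, it obeys the same equations in the variable $s=\pi/2-\tau$, with collision rate $\kappa\sin^2s$. Its amplitudes are denoted by $\bar q$, $\bar w$, and $\bar\Pi$.

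{\it Properties of the memory equation:} The kernel is positive and decreasing, with $G(0)=1$. Differentiating Eq.~\eqref{memory} gives
\be
\ddot w+4w=2\dot S(\tau)\int_0^\tau\big|G'[S(\tau)-S(\tau')]\big|\,w(\tau')\,d\tau',\qquad w(0)=0,\quad\dot w(0)=2 .
\ee
The Green function $\frac12\sin2(\tau-\tau')$ is nonnegative on our interval. Iteration then shows that $w\ge\sin2\tau\ge0$, so $\Sigma\ge0$ and $q\le1$. We also have
\be\label{qsol}
q(\tau)=\cos\sqrt2\tau+\sqrt2\int_0^\tau\sin[\sqrt2(\tau-\tau')]\,\Sigma(\tau')\,d\tau',\qquad\dot w=2(q-\Sigma).
\ee
It follows that $|\dot w|$ is bounded independently of $\kappa$, and that
\be\label{wbounds}
0\le w\le2\tau,\qquad\int_0^\tau w\,d\tau'\le1-\cos\sqrt2\tau .
\ee
The same bounds hold for $\bar w$ as a function of $s$.

Now take two kernels $G_A$ and $G_B$, regarded as functions of $(\tau,\tau')$. Subtract their memory equations, multiply by $\bar w_A$, and integrate by parts. The adjoint equation cancels the bulk terms containing $q_A-q_B$, leaving
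\be\label{compare}
R^{[2]}_B-R^{[2]}_A=\int_0^{\pi/2}\!d\tau\int_0^\tau\!d\tau'\;\bar w_A(\tau)\,(G_A-G_B)\,w_B(\tau') .
\ee
A smaller kernel thus gives a larger response, and $R^{[2]}$ increases strictly with $\kappa$. Jensen's inequality gives $G\ge e^{-S}$, so $R^{[2]}$ lies below the scaling result.

Let $\hat n=2^{3/2}e^{-x^2/2}$. For a nondegenerate gas $\cL=\hat nL$, where $L$ acts on $\mathbf u$ only. Then $G(S)$ is the average over $\mathbf x$ of $\gamma(S\hat n)$, with $\gamma(y)=\langle\psi,e^{-yL}\psi\rangle$. Replacing $\gamma$ by $e^{-y}$ gives Eq.~\eqref{G0}. For $\lambda\ge0$, Taylor's formula gives
\be
0\le e^{-y\lambda}-e^{-y}+ye^{-y}(\lambda-1)\le(\lambda-1)^2 .
\ee
Averaging over the spectrum of $L$ yields $0\le G-G_0\le\|L\psi\|^2-1$. For contact scattering this equals $0.018$ (see the Appendix). By Eqs.~\eqref{wbounds} and~\eqref{compare}, $R^{[2]}$ changes by at most $0.018\,(\pi/2)^4/6<0.019$.

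{\it Error bound:} We express the error as a product of forward and adjoint residuals, a standard device in numerical analysis~\cite{Pierce}. Let $B=\cT(1-P_2)$, and let $\mathcal U$ be the exact propagator. Applying Duhamel's formula twice gives
\be\label{duhamel}
R-R^{[2]}=\int_0^{\pi/2}\!\langle\bar\Pi,B\Pi\rangle\,d\tau
+\int_0^{\pi/2}\!d\tau\int_0^\tau\!d\tau'\,\big\langle B\bar\Pi(\tau),\,\mathcal U(\tau,\tau')B\Pi(\tau')\big\rangle .
\ee
The first term vanishes, because $\bar\Pi$ is even in $\mathbf u$ and $B\Pi$ is odd. Define $\rho(S)=\|Be^{-S\cL}\psi\|$ and
\be
J(\tau)=\int_0^\tau\!\rho[S(\tau)-S(\tau')]\,w(\tau')\,d\tau',\qquad
\bar J(\tau)=\int_\tau^{\pi/2}\!\rho[S(\tau')-S(\tau)]\,\bar w(\tau')\,d\tau' .
\ee
Since $\|\mathcal U\|\le1$,
\be\label{Bdef}
|R-R^{[2]}|\le\cB(\kappa)\equiv\int_0^{\pi/2}\!d\tau\,\bar J(\tau)\int_0^\tau\!d\tau'\,J(\tau') .
\ee
The same argument with $B$ replaced by $\cT(P_n-P_2)=P_nB$ gives $|R^{[n]}-R^{[2]}|\le\cB$ for every $n$. By Eq.~\eqref{wbounds},
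\be
\cB\le\sup_S\rho^2\iint_{s,\tau>0,\ s+\tau<\pi/2}(1-\cos\sqrt2s)(1-\cos\sqrt2\tau)\,ds\,d\tau\le0.070\,\sup_S\rho^2 .
\ee
To estimate $\rho$, replace $e^{-S\cL}\psi$ by $e^{-y}\psi$, with $y=S\hat n$. Then $\rho^2$ is at most
\be
\Big\|\cT(e^{-y}\psi)+\frac{\sqrt2}{3}\chi\Big\|^2
=\Big\langle\frac{x^2}{3}\Big\{5y^2e^{-2y}+2\Big[(1-y)e^{-y}-\frac13\Big]^2\Big\}\Big\rangle<1,
\ee
since the expression in braces has its maximum $0.97$ near $y=1.3$. This estimate is quoted in the main text and is not used below.

{\it Decay of the residual:} In what follows, $c$ and $C$ are positive constants independent of $\kappa$, and $\Omega=(1+u^2)^{1/2}$. We first treat the nondegenerate gas. We use Grad's result for hard spheres~\cite{Grad,CIP}. The linearized operator is a collision frequency minus a combination of integral operators with positive kernels. Each of these is compact, and is bounded in the norms $\|\Omega^j\cdot\|$.

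The cross section~\eqref{cross} is bounded, so its kernels are dominated by multiples of the hard-sphere ones and inherit these properties. For $a\ne-a_d/3$, the total cross section is continuous and positive in every direction. The collision frequency is therefore at least $c\,\Omega$. Since $d\sigma/d\Omega>0$ almost everywhere, the null space of $L$ consists of the five collision invariants. Thus $L$ has a spectral gap, and $\psi_y=e^{-yL}\psi$ satisfies $\|\psi_y\|\le e^{-cy}$. Moreover,
\be
\frac{d}{dy}\|\Omega^j\psi_y\|^2\le-c\|\Omega^{j+1/2}\psi_y\|^2+C\|\Omega^j\psi_y\|^2
\le-c'\|\Omega^j\psi_y\|^2+C'\|\psi_y\|^2,
\ee
so every weighted norm decays exponentially.

The collision rule is unchanged when all velocities are shifted together. The commutator $[\nabla_{\mathbf u},L]$ therefore only inserts a factor $-\mathbf u_1$, which comes from the Maxwellian of the collision partner. Both $g$ and $u_1$ are bounded by the collision invariant $\sqrt{2(u^2+u_1^2)}$. The Cauchy-Schwarz inequality then gives
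\be\label{comm}
\|\Omega^jLh\|+\|\Omega^j[\nabla_{\mathbf u},L]h\|\le C\|\Omega^{j+2}h\| .
\ee
Hence $\nabla_{\mathbf u}\psi_y$ obeys the relaxation equation with an exponentially decaying source. Its part orthogonal to the invariants decays because of the gap. Its projection on the invariants is at most $C\|\psi_y\|$, by integration by parts. Now
\be
\cT e^{-S\cL}\psi=\mathbf x\cdot\big(y\,\mathbf u\,L\psi_y-\nabla_{\mathbf u}\psi_y\big)\Big|_{y=S\hat n},
\ee
and therefore
\be\label{rho}
\rho^2(S)\le C\big\langle x^2e^{-cS\hat n}\big\rangle\le C\,\frac{\ln^{3/2}(2+S)}{1+S},\qquad\rho(S)\le CS .
\ee
The last bound follows by applying the same estimates to $\psi_y-\psi=-\int_0^ye^{-y'L}L\psi\,dy'$ and using $B\psi=0$.

For $0<Z<1$, the collision kernel acquires the factor $(1+f_{e1})(1+f_e')(1+f_{e1}')/(1+f_e)$. This factor lies between $1-Z$ and $(1-Z)^{-3}$, and has bounded derivatives. Norms and quadratic forms are then equivalent to the classical ones, uniformly in $\mathbf x$, and the gap persists. There is one new term in $\cT e^{-S\cL}\psi$, containing the derivative of $\psi_y$ with respect to the local chemical potential. It is bounded in the same way as $\nabla_{\mathbf u}\psi_y$. Equation~\eqref{rho} thus holds with constants that depend on $Z$.

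The second bound in Eq.~\eqref{rho} gives $\cB=O(\kappa^2)$. For large $\kappa$, let $\Lambda=\ln\kappa$ and use the variable $s=\pi/2-\tau$. The increment of $S$ between $s$ and $s'>s$ is
\be\label{dS}
\Delta S=\kappa\int_s^{s'}\sin^2s''\,ds''\ge c\,\kappa\,s'^2(s'-s).
\ee
With $w\le\pi$ and $\bar w\le2s$, we obtain
\be\label{Jbounds}
J\le C\!\int_s^{\pi/2}\!\frac{\Lambda^{3/4}\,ds'}{s'\sqrt{\kappa(s'-s)}}\le\frac{C'\Lambda^{3/4}}{\sqrt{\kappa s}},\qquad
\bar J\le C\!\int_0^s\!\frac{\Lambda^{3/4}\,s'\,ds'}{s\sqrt{\kappa(s-s')}}\le C'\Lambda^{3/4}\sqrt{\frac{s}{\kappa}} .
\ee
Both bounds are integrable in $s$. Hence $\cB=O(\Lambda^{3/2}/\kappa)$, which completes the proof of Eq.~\eqref{error}.

{\it Uniform convergence:} First restrict $\kappa$ to a bounded interval. Streaming commutes with powers of $1+x^2+u^2$, the collision frequency is nonnegative, and the integral part of $\cL$ is bounded with these weights. By Gronwall's inequality, all weighted norms of the exact solution $h$ stay bounded.

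The same holds for its first and second derivatives. Indeed, commuting a derivative with $\cT$ gives another derivative. Commuting it with $\cL$ gives a lower-order term, bounded as in Eq.~\eqref{comm}. Thus $\|\nabla\cT h\|\le C$, where $\nabla$ is the phase-space gradient. The Hermite expansion gives $\|(1-P_n)v\|\le Cn^{-1/2}\|\nabla v\|$ for any $v$, and equivalence of norms extends this to $Z>0$. Duhamel's formula then yields
\be
|R-R^{[n]}|\le\int_0^{\pi/2}\|(1-P_n)\cT h\|\,d\tau\le Cn^{-1/2}.
\ee
For all $\kappa$ and $n$ we also have $|R-R^{[n]}|\le2\cB$. By Eq.~\eqref{error}, the ratio of $\cB$ to the minimum in Eq.~\eqref{main} tends to zero as $\kappa\to0$ and as $\kappa\to\infty$. Given a tolerance, this handles all $\kappa$ outside a compact subinterval of $(0,\infty)$. Taking $n$ large handles the subinterval. This proves Eq.~\eqref{main}.

{\it Hydrodynamic limit:} For a nondegenerate gas, $\int_0^\infty\gamma\,dy=\langle\psi,L^{-1}\psi\rangle=\eta^*$. The gap gives $G(S)\le C\ln^{1/2}(2+S)/(1+S)$. For $S\ge1$,
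\be\label{Gint}
\mathcal G(S)\equiv\int_0^SG\,dS'=\int\frac{d^3x}{(4\pi)^{3/2}}\int_0^{S\hat n}\!\gamma\,dy
=\frac{\sqrt2\,\eta^*}{3\sqrt\pi}\ln^{3/2}S+O\big(\ln^{1/2}(2+S)\big).
\ee
The leading term is the volume of the ball $x^2<2\ln S$ times $\eta^*/(4\pi)^{3/2}$. The remainder comes from the edge of this ball: the inner integral differs from $\eta^*$ by $O(e^{-cS\hat n})$ inside, and is $O(S\hat n)$ outside. By Eq.~\eqref{qsol},
\be\label{deficit}
R_\infty-R^{[2]}=\sqrt2\int_0^{\pi/2}\!\sin(\sqrt2s)\,\Sigma\,ds,\qquad
\Sigma(s)=\int_s^{\pi/2}\!G(\Delta S)\,w(s')\,ds' .
\ee
We split the range of $s$ into three parts.

For $s<\kappa^{-1/3}$, we have $\Sigma\le C\int_0^\infty G(c\kappa y^3)\,dy=O(\kappa^{-1/3})$. This range contributes $O(1/\kappa)$.

For $s>\pi/4$, Eq.~\eqref{Gint} gives $\Sigma=O(\Lambda^{3/2}/\kappa)$.

In the middle range, the part $s'>2s$ contributes $O(\sqrt\Lambda/\kappa s^2)$ to $\Sigma$, by Eq.~\eqref{dS}. For $s'<2s$, we change the variable to $\Delta S$, whose upper limit is of order $\kappa s^3$. Since $\dot w$ is bounded,
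\be
\frac{w(s')}{\sin^2s'}=\frac{w(s)}{\sin^2s}+O\Big(\frac{\Delta S}{\kappa s^5}\Big),
\qquad\text{so that}\qquad
\Sigma(s)=\frac{w(s)\,\mathcal G(\kappa s^3)+O(\sqrt\Lambda)}{\kappa\sin^2s}.
\ee

These three estimates give $\int\Sigma\,ds=O(\Lambda^{3/2}\kappa^{-2/3})$. Differentiating Eq.~\eqref{qsol} then shows that $w(s)=\sqrt2\sin(\pi/\sqrt2)+O(s+\kappa^{-1/2})$. Inserting this in Eq.~\eqref{deficit},
\be
R_\infty-R^{[2]}=\frac{4\eta^*\sin(\pi/\sqrt2)}{3\sqrt\pi\,\kappa}
\int_{\kappa^{-1/3}}^1\ln^{3/2}(\kappa s^3)\,\frac{ds}{s}+O\Big(\frac{\Lambda^{3/2}}{\kappa}\Big).
\ee
The integral equals $\frac{2}{15}\Lambda^{5/2}$. Equation~\eqref{error} allows us to replace $R^{[2]}$ by $R$, which proves Eq.~\eqref{strong}.

{\it Weak collisions:} Free streaming gives the forward and adjoint solutions the components $\sin^2\!\tau\,\psi$ and $\cos^2\!\tau\,\psi$. Their other components are annihilated by $\cL$. The first term of the Dyson series for $R$ is therefore $\kappa\int_0^{\pi/2}\cos^4\!\tau\sin^2\!\tau\,d\tau=\pi\kappa/32$. The second term gives
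\be\label{c2}
c_2=\int_0^{\pi/2}W(\theta)\,\mathcal C(\theta)\,d\theta,\qquad
\mathcal C(\theta)=\langle\cL\psi,e^{-\theta\cT}\cL\psi\rangle,
\ee
where
\be
W(\theta)=\int_0^{\pi/2-\theta}\!\cos^4(\tau+\theta)\cos^2\!\tau\sin^2\!\tau\,d\tau
=\frac{(\pi/2-\theta)(6-\cos4\theta)}{128}-\frac{\sin2\theta}{24}-\frac{17\sin4\theta}{1536}.
\ee
The remainder is $O(\kappa^3)$, because $\|\mathcal U\|\le1$ and $\cL$ preserves polynomial growth. The function $\mathcal C$ is evaluated in the Appendix.

{\it Mean-field term:} Let $U=U_{\rm H}+U_{\rm F}$ be the Hartree-Fock potential of the spherical equilibrium cloud, for the interaction $\tilde V(\hat k)=4\pi\hbar^2a+8\pi\hbar^2a_d[(\hat k\cdot\hat\epsilon)^2-\frac13]$. It scales as $b^{-3}$, so it adds $U\cos\tau$ to the comoving Hamiltonian. We take collisions to conserve the Hartree-Fock energies, as is needed for the trapped equilibrium to be stationary. Writing $f=f_e(1-h-U\cos\tau)$ for a nondegenerate gas then adds the source $U\sin\tau$ to Eq.~\eqref{lin}. Hence
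\be
D=-\frac12\int_0^{\pi/2}\sin\tau\,\langle\bar h(\tau),U\rangle\,d\tau,
\ee
where $\bar h$ is the exact adjoint solution ending at $x_z^2-x_x^2$. For the field along $\hat y$, symmetry gives $D=0$. For the field along $\hat z$, Gaussian integration gives
\be
\langle u_z^2-u_x^2,U\rangle=-\langle x_z^2-x_x^2,U\rangle
=\tfrac32\bar n\big\langle\tilde V(\hat k_z^2-\hat k_x^2)\big\rangle_{\hat k}=\varepsilon_d/5,
\ee
where $\langle\cdot\rangle_{\hat k}$ is the angular average. At $\kappa=0$, this yields $D=\frac{\varepsilon_d}{10}\int_0^{\pi/2}\sin\tau\,(\sin^2\!\tau-\cos^2\!\tau)\,d\tau=\varepsilon_d/30$.

As $\kappa\to\infty$, Eq.~\eqref{Jbounds} gives $\|\bar h-\bar h^{[2]}\|\le C\int\bar J\,d\tau\to0$. In the same limit $\bar\Pi\to0$ and $\bar q\to\cos\sqrt2s$. Since $\int_0^{\pi/2}\cos s\,\cos\sqrt2s\,ds=R_\infty$, Eq.~\eqref{Dlimits} follows.

\subsection{Theory for arbitrary traps}

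{\it Double scattering:} We take a nondegenerate gas without MF, and normalize $f$ so that $\int f\,d^3r\,d^3p=N$. The kinetic equation gives
\be\label{moment}
\frac{d\langle p_i^2\rangle}{dt}=\frac1N\int d^3r\,d^3p\,d^3p_1\;ff_1\,K_i(\mathbf p-\mathbf p_1).
\ee
The free solution is $f_0=N(2\pi)^{-3}\exp[-\frac12p^2-\frac12|\omega(\mathbf r-\mathbf pt)|^2]$. Inserting it gives
\be
\Delta\langle p_i^2\rangle_1=\frac{N}{(4\pi)^3}\int_0^\infty\!dt\int d^3g\,K_i(\mathbf g)\,e^{-X_t(\mathbf g)}
=\frac{3N}{16\pi^2}\int d^2\hat g\,\frac{K_i(\hat g)}{|\omega\hat g|},
\ee
which reproduces the coefficients $A_{0,1,2}$ of Ref.~\cite{Tang}.

At the next order, one of the two atoms in Eq.~\eqref{moment} has already collided at a time $t'<t$. The choice of atom gives a factor 2. Let the first pair have mean velocity $\mathbf V$ and mean initial position $\mathbf R$. Its weight is $N^2(2\pi)^{-6}\exp[-V^2-|\omega\mathbf R|^2-X_{t'}(\mathbf g)]$.

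The scattered atom has velocity $\mathbf V+\mathbf g'/2$. At time $t$ it meets a third atom with relative velocity $\mathbf k$. This third atom has velocity $\mathbf V+\mathbf g'/2-\mathbf k$ and initial position $\mathbf R+t\mathbf k-t'\mathbf g'/2$, which fix its weight $f_0$. The six Gaussian integrals over $\mathbf V$ and $\omega\mathbf R$ give $(2\pi/3)^3e^{-Y(\mathbf g')}$. The loss term has $\mathbf g$ in place of $\mathbf g'$. This proves Eq.~\eqref{double}.

To bound the remainder we use the estimate of Illner and Shinbrot~\cite{Illner}. The hard-sphere gain and loss terms, integrated along free paths over all times, are bounded bilinear maps in the norm $\sup|f|\,e^{\beta(p^2+|\mathbf r-\mathbf pt|^2)}$. Our kernel is dominated by a hard-sphere kernel, and $f_0$ has a finite norm for small $\beta>0$. The multiple-scattering series therefore converges for small cross sections, uniformly in time, and the remainder is of third order.

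{\it Nonlinear form of the memory equation:} We now restore the MF. Let $b_i=\sigma_i(t)/\sigma_i(0)$, and regard $f$ as a function of $\xi_i=r_i/b_i$ and $\zeta_i=b_ip_i-\dot b_ir_i$. Dots now denote derivatives with respect to $t$. Let $E_{\rm int}$ be the Hartree-Fock energy per atom. The equations of motion for $\langle r_i^2\rangle$ and $\langle r_ip_i\rangle$ give exactly
\be\label{virial}
\sigma_i\ddot\sigma_i=\frac{\langle\zeta_i^2\rangle}{b_i^2}-b_i\frac{\partial E_{\rm int}}{\partial b_i},\qquad
\langle p_i^2\rangle=\dot\sigma_i^2+\frac{\langle\zeta_i^2\rangle}{b_i^2},
\ee
with the derivative taken at fixed $f(\boldsymbol\xi,\boldsymbol\zeta)$. An approximate closure is obtained by dropping the streaming in these variables:
\be\label{closure}
\partial_tf(\boldsymbol\xi,\boldsymbol\zeta,t)=I[f].
\ee
The dropped terms contribute $-2b_i\ddot b_i\langle\xi_i\zeta_i\rangle-2\langle\zeta_i\partial_{\xi_i}U\rangle$ to $d\langle\zeta_i^2\rangle/dt$. The first vanishes by the definition of $b_i$. The second vanishes on the free solution, which is even in $\boldsymbol\zeta$. The closure therefore gives the exact widths to first order in the cross section and the MF, for any trap and any $Z<1$. Without the MF, its linearization in $\delta_i$ is Eq.~\eqref{h2}. We claim no error bound for it beyond these cases.

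{\it Fock coefficient:} On the free solution, $b_i^2=1+\omega_i^2t^2$ and relative momenta are isotropic in $\boldsymbol\zeta$. Changing to the direction $\hat k$ of the true relative momentum gives the Fock energy
\be
E_{\rm F}=\frac{\bar n}{2}\Big\langle\tilde V(\hat k)\Big(\sum_jb_j^2\hat k_j^2\Big)^{-3/2}\Big\rangle_{\hat k}.
\ee
By Eq.~\eqref{virial}, it changes $\langle p_i^2\rangle$ during the TOF by
\be
-2\int_0^\infty\dot b_i\frac{\partial E_{\rm F}}{\partial b_i}\,dt
=\bar n\Big\langle\tilde V\,\frac{\omega_i^2\hat k_i^2}{|\omega\hat k|^2}\Big\rangle_{\hat k}.
\ee
In the trap, equipartition for a nondegenerate gas gives
\be
\langle p_i^2\rangle=1-\langle p_i\partial_{p_i}U_{\rm F}\rangle=1-\frac{\bar n}{2}\big\langle\tilde V(3\hat k_i^2-1)\big\rangle_{\hat k}.
\ee
With $\bar n=N/(4\pi)^{3/2}$, the dipolar parts of these two corrections add up to $2N\hbar^2a_dF_d^{(i)}$, where $F_d^{(i)}$ is given by Eq.~\eqref{Fock}.

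The dipolar Fock energy vanishes in the trap at this order, so $\sum_iF_d^{(i)}$ must be zero. Consider the expression in the preprint of Ref.~\cite{Tang} for $\hat\epsilon=\hat z$ and $\omega_z\gg\omega_x,\omega_y$. Its $x$ and $y$ components tend to zero. Its $z$ component integrates $\hat k_z^2-\frac13$ against a strictly decreasing function of $\hat k_z^2$, and is negative. It therefore violates the sum rule.

\subsection{Appendix: Expressions for $\kappa_M$ and $c_2$}

{\it Relaxation rates:} For a nondegenerate gas, ${\rm tr}E^2=\frac12$ and
\be
\kappa=\frac{\bar n}{16}\langle g^5\rangle\Big\langle\int d^2\hat g'\,\frac{d\sigma}{d\Omega}\,
(\hat g'\cdot E\hat g'-\hat g\cdot E\hat g)^2\Big\rangle_{\hat g},\qquad\langle g^5\rangle=\frac{384}{\sqrt\pi}.
\ee
Contact scattering gives $\kappa=16Na^2/5\pi$. At fixed $\hat\nu$, the average of the squared bracket over the scattering plane is proportional to ${\rm tr}E^2-2|E\hat\nu|^2+\frac12(\hat\nu\cdot E\hat\nu)^2$. For $M=0,1,2$, this gives the normalized weights
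\be
\tfrac{15}{8}(1-\mu^2)^2,\qquad\tfrac54(1-\mu^4),\qquad\tfrac{5}{16}(1+6\mu^2+\mu^4),
\ee
where $\mu=|\hat\nu\cdot\hat\epsilon|\in[0,1]$. Averaging $(a+a_d/3-a_d\mu^2)^2$ with these weights gives Eq.~\eqref{kappa}. The same collision integrals underlie the viscosity tensor of Ref.~\cite{WangBohn22}.

{\it Correlation between two collisions:} The function $L\psi$ is proportional to the Maxwellian average over $\mathbf u_1$ of $g^3\Psi(\hat g)$. Integrating over the scattering angle at fixed $\hat\nu$ gives
\be
\Psi(\hat g)=\frac13\Big\langle\frac{d\sigma}{d\Omega}\,(2\hat g\cdot E\hat g+\hat\nu\cdot E\hat\nu)\Big\rangle_{\hat\nu\perp\hat g}.
\ee
This is an even polynomial of degree at most six with zero mean. It thus has harmonic components $\Psi_\ell$ with $\ell=2,4,6$, and symmetry makes $\Psi_2$ proportional to $\hat g\cdot E\hat g$. Let $\beta_\ell=\|\Psi_\ell\|^2/\|\Psi_2\|^2$. For $M=0$, with $A=a+a_d/3$ and Legendre polynomials $\mathsf P_\ell(\hat g\cdot\hat\epsilon)$,
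\be
\Psi\propto\Big(A^2-\frac27Aa_d+\frac{a_d^2}{21}\Big)\mathsf P_2+\Big(\frac27Aa_d-\frac{6a_d^2}{77}\Big)\mathsf P_4+\frac{a_d^2}{33}\mathsf P_6 .
\ee

In $\mathcal C(\theta)$, the second phase-space point is the first one rotated by $\theta$. Put $\varrho=\frac12\cos\theta$. The two factors $\hat n$ combine with the equilibrium weight into a Gaussian of total mass $(1-\varrho^2)^{-3/2}$. Under this Gaussian, the components of the two velocities have variance $(\frac12+\varrho^2)/(1-\varrho^2)$ and covariance $\frac32\varrho/(1-\varrho^2)$. Adding the independent collision partners, the two relative velocities have variance $\frac32/(1-\varrho^2)$ and correlation coefficient $\varrho$.

We expand $g^3\Psi_\ell$ in Laguerre polynomials. Mehler's formula multiplies the term of degree $2j+\ell$ by $\varrho^{2j+\ell}$. The squared norm of that term is proportional to
\be
\beta_\ell\,\frac{\Gamma(\ell/2+3)^2\,\big[\big(\frac{\ell-3}{2}\big)_j\big]^2}{j!\,\Gamma(j+\ell+3/2)},
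\ee
where $(\cdot)_j$ is the rising factorial. The condition $\langle\psi,L\psi\rangle=1$ fixes the term with $\ell=2$ and $j=0$. Summing over $j$ gives
\be\label{Ctheta}
\mathcal C(\theta)=\frac{27}{16(1-\varrho^2)^{9/2}}\sum_{\ell=2,4,6}d_\ell\,\beta_\ell\,\varrho^\ell\;
{}_2F_1\Big(\frac{\ell-3}{2},\frac{\ell-3}{2};\ell+\frac32;\varrho^2\Big),
\ee
with $(d_2,d_4,d_6)=(1,\frac{64}{63},\frac{6400}{9009})$.

For contact scattering only $\ell=2$ contributes, and ${}_2F_1=1+\varrho^2/14+\varrho^4/504+\dots$. Its value at $\varrho=\frac12$ is $\|L\psi\|^2=1.018$. At $\theta=0,0.1,\dots,1.0$, the values of $10^3W\mathcal C$ are
\be
96.17,\ \ 69.96,\ \ 46.28,\ \ 27.78,\ \ 15.08,\ \ 7.37,\ \ 3.23,\ \ 1.25,\ \ 0.42,\ \ 0.12,\ \ 0.03,
\ee
and the rest of the range is negligible. Simpson's rule gives $c_2=0.0217$. For $M=0$ and $a/a_d=0.8$, we have $\beta_4=0.033$ and $\beta_6<10^{-3}$, which raise $\mathcal C$ by less than 1\%. The scaling ansatz replaces $\mathcal C$ by $\cos^2\theta$, giving $0.0150$. Equation~\eqref{memory} replaces it by $\cos^2\theta+\mathcal C(0)-1$, giving $0.0242$.

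\end{document}
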